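# On Fault-Tolerant Clustering in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of opening at most $k$ facilities in a metric space when every client $j$ pays for its $r_j$ nearest open facilities. Our main result is that local search with swaps of constant size is a polynomial-time approximation scheme in every metric of bounded doubling dimension. The requirements $r_j$ may be non-uniform and as large as $k$, and the bound $k$ is never exceeded. The result covers fault-tolerant $k$-median, fault-tolerant $k$-means, and fault-tolerant facility location with arbitrary opening costs. Previously, only constant-factor approximations were known in polynomial time, even in the Euclidean plane. We also show that fault-tolerant $k$-median, which is polynomial on paths, is strongly NP-hard on trees.

**Key words.** fault-tolerant $k$-median, facility location, local search, doubling dimension, Graver basis

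**AMS subject classifications.** 68W25, 90B80, 90C27

## 1. Introduction

The *$k$-median* problem asks for $k$ facilities that minimize the total distance of the clients to their nearest facility. It is NP-hard already in the plane [19]. In low dimension, however, it admits a polynomial-time approximation scheme (PTAS) [1, 6, 7, 10], and so do its relatives $k$-means and facility location.

When facilities can fail, a single connection per client is not enough. In the *fault-tolerant* versions of these problems, introduced for facility location by Jain and Vazirani [13], every client must be connected to a prescribed number of distinct facilities. In this paper, we ask whether approximation schemes in low dimension survive this requirement.

We now define the problem formally. We are given a finite metric space $(V,d)$, a set $F$ of facilities and a set $D$ of clients located at points of $V$, and an integer $k\le |F|$. Several facilities or clients may share a location. Facility $i$ has an opening cost $f_i\ge 0$. Client $j$ has a weight $w_j\ge0$ and a *requirement* $r_j\in\{1,\dots,k\}$. Let $d_i(j,S)$ be the distance from $j$ to its $i$-th nearest facility in $S\subseteq F$. For a fixed integer $z\ge1$, the *fault-tolerant clustering problem* asks for a set $S$ with $\max_j r_j\le |S|\le k$ that minimizes
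$$
\operatorname{cost}(S)=\sum_{i\in S}f_i+\sum_{j\in D}w_j\sum_{i=1}^{r_j}d_i(j,S)^z .
$$
With zero opening costs, this is *fault-tolerant $k$-median* for $z=1$ and *fault-tolerant $k$-means* for $z=2$. With $k=|F|$ and $z=1$, it is *fault-tolerant facility location*.

The metric has *doubling dimension* at most $\delta$ if every ball can be covered by $2^\delta$ balls of half its radius. Finite subsets of $\mathbb R^m$ have doubling dimension $O(m)$.

Two works are closest to ours. Hajiaghayi, Hu, Li, Li and Saha [12] gave the first constant-factor approximation for fault-tolerant $k$-median with non-uniform requirements. They also solved the problem exactly on paths and on hierarchically well-separated trees. Friggstad, Rezapour and Salavatipour [10] showed that local search is a PTAS in doubling metrics when all requirements equal one. Cohen-Addad, Klein and Mathieu [7] independently proved such a result for Euclidean and minor-free metrics.

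The analyses in [7, 10] do not directly extend to our setting, for two reasons. First, a facility counts towards the requirements of clients at arbitrarily many distance scales, so it cannot be protected by one nearby substitute. Second, a surplus of open facilities in one region cannot be repaired by closing facilities elsewhere, since a large ball may contain exactly as many open facilities as its client requires.

### 1.1. Further Related Work

For fault-tolerant facility location in general metrics, the logarithmic ratio of [13] was improved to constants by Guha, Meyerson and Munagala [11] and by Swamy and Shmoys [21], and then to $1.7245$ by Byrka, Srinivasan and Swamy [5]. Swamy and Shmoys also gave a $4$-approximation for fault-tolerant $k$-median with uniform requirements. Byrka, Skowron and Sornat [4] studied *OWA $k$-median*, where a client pays a weighted sum of its sorted distances with nonincreasing weights. They reduced the metric case to fault-tolerant $k$-median.

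Approximation schemes for fault-tolerant clustering are known with running time exponential in $k$ [3, 8]. We are not aware of an earlier PTAS for unbounded $k$, even in the plane and with uniform requirements. Kumar and Raichel [17] gave constant-factor approximations for a different objective, in which a client pays only for its $r$-th nearest facility.

### 1.2. Our Results

Our main result, Theorem 4.1, is a deterministic PTAS for fault-tolerant clustering in metrics of bounded doubling dimension. The algorithm is ordinary local search that exchanges up to $p$ facilities at a time. The constant $p$ depends on the accuracy, on $\delta$ and on $z$, but not on $k$ or on the requirements.

The result extends to nonincreasing weights $w^1\ge\dots\ge w^r\ge w^{r+1}=0$ on the sorted distances of a client, and thus to OWA $k$-median. Indeed, such a client is equivalent to $r$ clients with requirements $i=1,\dots,r$ and weights $w^i-w^{i+1}$.

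The analysis splits the difference between two solutions into swaps of constant size. In Section 2, we show that one property of such a splitting suffices: even the worst combination of the swaps should leave each ball about as full as the poorer of the two solutions does.

In Section 3, we construct such swaps when the facilities are the leaves of a tree of bounded degree. This is the main new step. We route the imbalance between the two solutions through an auxiliary planar graph, cut that graph into pieces of bounded treedepth, and decompose the remaining flow using a Graver basis.

In Section 4, we transfer the construction to doubling metrics. As in [6, 10], we use a random partition of the space. A greedy matching between the two solutions protects the balls that the partition cuts.

In Section 5, we show that the exact algorithm of [12] for paths cannot be extended to trees unless $\mathrm{P}=\mathrm{NP}$. In contrast, ordinary $k$-median is polynomial on trees [23].

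## 2. Preliminaries

Let $B(j,t)$ be the closed ball of radius $t$ around $j$. Write $x^+=\max\{x,0\}$ and $x^-=(-x)^+$. When a client $j$ is fixed, we write $r=r_j$ and
$$\varphi(x)=(r-x)^+ .$$
This function is convex and nonincreasing. If $|S|\ge r$, then $\varphi(|S\cap B(j,t)|)$ is the number of $i\le r$ with $d_i(j,S)>t$. With $d\mu=z\,t^{z-1}dt$, we obtain the following standard representation (see [12, 15]):
$$
\sum_{i=1}^{r}d_i(j,S)^z=\int_0^\infty\varphi\big(|S\cap B(j,t)|\big)\,d\mu(t). \tag{2.1}
$$
We also use that $\int g(\gamma t)\,d\mu(t)=\gamma^{-z}\int g(t)\,d\mu(t)$ for $\gamma>0$.

Let $L$ and $O$ be two solutions of equal size. We work with their disjoint union, so a common facility has one copy in $L$ and one in $O$. For a subset $A$ of this union, let
$$
q(A)=|A\cap O|-|A\cap L|,\qquad \operatorname{bal}(A)=\min\{|A\cap L|,\ |A\cap O|\}.
$$
In these expressions, a ball stands for the set of elements located in it.

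**Definition 2.1.** A *swap partition* is a partition $\Pi$ of the disjoint union of $L$ and $O$ into parts $\sigma$ with $q(\sigma)=0$, in which the two copies of each common facility form a part by themselves. We write $L_\sigma=(L\setminus\sigma)\cup(\sigma\cap O)$ and
$$
\operatorname{low}(A)=\sum_{\sigma\in\Pi}\operatorname{bal}(\sigma\cap A).
$$

Thus $\operatorname{low}(A)$ is the smallest number of open facilities in $A$ that can result from applying some of the swaps to $L$. The function $\operatorname{low}$ is monotone, is superadditive on disjoint sets, and satisfies $\operatorname{low}\le\operatorname{bal}$.

We call a family of numbers *sign-consistent* if it does not contain both a positive and a negative number. Since $\operatorname{bal}(A)=(|A|-|q(A)|)/2$, we have $\operatorname{low}(A)=\operatorname{bal}(A)$ whenever the numbers $q(\sigma\cap A)$ are sign-consistent.

**Lemma 2.2.** *For every swap partition, every client and every ball $B$,*
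$$
\sum_{\sigma\in\Pi}\Big(\varphi(|L_\sigma\cap B|)-\varphi(|L\cap B|)\Big)\le \varphi(|O\cap B|)-\varphi(|L\cap B|)+\varphi(\operatorname{low}(B))-\varphi(\operatorname{bal}(B)).
$$

*Proof.* Let $x=|L\cap B|$, $y=|O\cap B|$ and $u_\sigma=q(\sigma\cap B)$. Put $u_+=\sum_\sigma u_\sigma^+$ and $u_-=\sum_\sigma u_\sigma^-$. Then $|L_\sigma\cap B|=x+u_\sigma$, $\operatorname{low}(B)=x-u_-$, and $x+u_+\ge\max\{x,y\}$.

By convexity, $u\mapsto\varphi(x+u)-\varphi(x)$ is superadditive on numbers of equal sign (cf. [18]). The left-hand side is therefore at most $\varphi(x+u_+)+\varphi(x-u_-)-2\varphi(x)$. Finally,
$$\varphi(x+u_+)\le\varphi(\max\{x,y\})=\varphi(x)+\varphi(y)-\varphi(\operatorname{bal}(B)).\qquad\square$$

We use two published results. The *treedepth* of a graph is the smallest number of levels of a rooted forest on its vertices in which every edge joins a vertex to one of its ancestors.

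**Theorem 2.3** (Dvořák and Sereni [9]). *For every planar graph $G$ and every integer $a\ge2$, there is a random set $Z\subseteq V(G)$ that contains each vertex with probability at most $1/a$, such that $G-Z$ always has treedepth $O(a^3\log a)$.*

The *dual treedepth* of a matrix is the treedepth of the graph on its rows in which two rows are adjacent if some column is nonzero in both. A vector $g$ is *conformal* to $x$ if $g_ix_i\ge0$ and $|g_i|\le|x_i|$ for all $i$. Every integer vector in the kernel of an integer matrix is a sum of elements of the Graver basis that are conformal to it. The known bound on these elements gives the following.

**Theorem 2.4** (Knop, Pilipczuk and Wrochna [14], following [16]). *Let $Q$ be a matrix with entries in $\{-1,0,1\}$ and dual treedepth at most $h$. Every integer vector $x$ with $Qx=0$ is a sum of integer vectors $g$, each conformal to $x$, with $Qg=0$ and $\|g\|_1\le 3^{2^h}$.*

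## 3. Small Swaps in Trees of Bounded Degree

In this section, there is no metric. The sets $L$ and $O$ are disjoint and of equal size, and their elements are the leaves of a rooted tree. We use the name of a node, or of a set of nodes, also for the set of leaves below it.

**Theorem 3.1.** *For every integer $\Delta\ge2$ and every $\eta\in(0,1)$, there is a constant $p=p(\Delta,\eta)$ with the following property. If every node has at most $\Delta$ children, then there is a random swap partition with parts of size at most $p$ such that:*

*(a) for every node $v$, we always have $\operatorname{low}(v)=\operatorname{bal}(v)$;*

*(b) for every node $c$ and every set $A$ of children of $c$,*
$$
\mathbb E\big[\operatorname{bal}(A)-\operatorname{low}(A)\big]\le\eta\Big(\operatorname{bal}(A)-\sum_{v\in A}\operatorname{bal}(v)\Big).
$$

We begin with an overview. Every node $v$ sends $|q(v)|$ unmatched leaves upwards. At its parent, some of them cancel against leaves of the opposite kind. To satisfy (b) for all sets $A$ at once, a swap must contain leaves from the different children in compatible proportions.

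One leaf may take part in such conditions at unboundedly many ancestors. We therefore choose at random which leaves cancel, and keep only the last few conditions of each leaf. We also choose the participating leaves so that the dependencies between nodes form a planar graph.

### 3.1. The link graph

We construct a directed multigraph $G$ on the nodes of the tree. Each edge has a sign and leads from a node to one of its proper ancestors. The construction is bottom-up and maintains the following invariant.

> After $v$ is processed, exactly $|q(v)|$ edges with a tail in the subtree of $v$ have no head yet. These *loose ends* all have the sign of $q(v)$. The graph on the subtree of $v$ is drawn without crossings in a disc, and the loose ends reach the boundary of the disc.

A leaf has one loose end, which is positive for a leaf in $O$ and negative for a leaf in $L$. For an inner node $c$, let
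$$
s=s(c)=\min\Big\{\sum_v q(v)^+,\ \sum_v q(v)^-\Big\},
$$
where $v$ ranges over the children of $c$. From each child $v$, take $\min\{|q(v)|,s\}$ loose ends that are consecutive on the boundary of its disc, and make $c$ their head.

Let $\tau$ be the sign of $q(c)$, with $\tau=+$ if $q(c)=0$. The children have exactly $s$ loose ends of sign $-\tau$, and all of them are taken. The number $s'$ of edges of sign $\tau$ that are taken satisfies
$$
s\le s'\le\Delta s. \tag{3.1}
$$
Create $s'-s$ new loose ends with tail $c$ and sign $\tau$. Together with those that were not taken, there are now $|q(c)|$ loose ends, all of sign $\tau$.

To extend the drawing, place $c$ at the centre of a large disc and the discs of its children in disjoint sectors. The ends taken from a child are consecutive. Hence they can be led inwards to $c$, and the other ends outwards to the boundary, without crossings. The new ends run along a line between sectors. This proves the invariant.

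At the root there are no loose ends, so $G$ is a planar graph. Let $E(v)$ denote the set of edges that were loose after $v$ was processed. These are exactly the edges that leave the subtree of $v$.

### 3.2. The random partition

Independently at each inner node $c$, choose $s$ of the $s'$ incoming edges of sign $\tau$ uniformly at random. *Couple* them bijectively with the $s$ incoming edges of sign $-\tau$. *Link* the other $s'-s$ incoming edges bijectively to the outgoing edges of $c$.

Following the links from a leaf gives a directed path that ends with a coupled edge. We call this path a *strand*. Every edge lies on exactly one strand. Two strands whose last edges are coupled form a *couple*, which has one leaf in $L$ and one in $O$.

Set $H=\lceil\Delta\ln(4/\eta)\rceil$ and $a=\lceil 8H/\eta\rceil$. Independently of the strands, sample $Z\subseteq V(G)$ according to Theorem 2.3. We use the following terms.

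- An edge is *late* if it is among the last $H$ edges of its strand.
- A couple is *spoiled* if one of its late edges has its head in $Z$.
- An edge is *good* if it is late and its couple is not spoiled.

On each strand of an unspoiled couple, the good edges form a nonempty final segment. We call the first edge of this segment *initial*.

**Observation 3.2.** *Every edge is good with probability at least $1-\eta/2$.*

Indeed, by (3.1), a strand that arrives at a node continues with probability at most $1-1/\Delta$, independently of the choices at lower nodes. An edge therefore fails to be late with probability at most $(1-1/\Delta)^H\le\eta/4$. Given the strands, its couple is spoiled with probability at most $2H/a\le\eta/4$.

For a set $A$ of children of $c$, let $\mathrm{In}(c,A)$ be the set of good edges in $\bigcup_{v\in A}E(v)$ with head $c$. Let $\mathrm{Out}(c)$ be the set of good, non-initial edges with tail $c$.

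We introduce a variable $x_e$ for each good edge $e$. For each inner node $c\notin Z$ and each set $A$ of its children, we introduce a variable $y_{c,A}$. Write $y_c$ for $y_{c,A}$ when $A$ consists of all children. Consider the equations
$$
\sum_{e\in \mathrm{In}(c,A)}\operatorname{sign}(e)\,x_e=y_{c,A},\qquad\qquad \sum_{e\in \mathrm{Out}(c)}\operatorname{sign}(e)\,x_e=y_c . \tag{3.2}
$$

Set all $x_e=1$ and define $y$ by the first group of equations. Then the second group holds as well. A good edge entering $c$ is either coupled with a good edge of opposite sign or linked to an edge of $\mathrm{Out}(c)$ of the same sign, and every edge of $\mathrm{Out}(c)$ arises in this way.

Each node has at most $2^\Delta+1$ equations. The variable $y_{c,A}$ occurs only in equations of $c$. The variable $x_e$ occurs only in equations of the head of $e$ and, if $e$ is not initial, of its tail. In the latter case, the tail is the head of a good edge, so $e$ is an edge of $G-Z$. The dual treedepth of (3.2) is therefore at most $2^\Delta+1$ times the treedepth of $G-Z$. This is bounded by a number $h$ that depends only on $\Delta$ and $\eta$. Set $p=3^{2^h}$.

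Apply Theorem 2.4 to our solution. By conformality, every summand has $x$-entries in $\{0,1\}$. We thus obtain a partition of the good edges into *classes* of at most $p$ edges with two properties:

- **(P1)** At each node $c$, the signed number of good edges of a class that enter $c$ equals the signed number of its edges in $\mathrm{Out}(c)$.
- **(P2)** For each $c$ and $A$, the signed numbers of edges that the different classes have in $\mathrm{In}(c,A)$ are sign-consistent.

For $c\in Z$, both properties are trivial, as the sets involved are empty.

We extend the classes to all edges. On a strand of an unspoiled couple, the edges before the initial edge join the class of the initial edge. The edges of each spoiled couple form a new class.

Finally, every leaf joins the class of its outgoing edge. The resulting nonempty sets of leaves are the parts of $\Pi$. We use the same letter $\sigma$ for a class and its part.

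### 3.3. Analysis of the partition

*Proof of Theorem 3.1.* A class has either two leaves or one leaf for each of its initial edges. Hence every part has size at most $p$.

**Claim.** *For every class $\sigma$ and node $v$, the number $q(\sigma\cap v)$ equals the signed number of edges of $\sigma$ in $E(v)$.*

Consider an inner node $c$. The good edges of $\sigma$ that enter $c$ are balanced by its edges in $\mathrm{Out}(c)$, by (P1). Every other edge of $\sigma$ that enters $c$ is either coupled with another such edge of opposite sign, or linked to an outgoing edge of $\sigma$ that is not in $\mathrm{Out}(c)$. Every outgoing edge of $\sigma$ outside $\mathrm{Out}(c)$ arises in this way. So the signed numbers of incoming and outgoing edges of $\sigma$ agree at every inner node. Summing over the subtree of $v$ proves the claim.

At the root, the claim gives $q(\sigma)=0$, so $\Pi$ is a swap partition. All edges of $E(v)$ have the same sign. Hence the numbers $q(\sigma\cap v)$ are sign-consistent, which proves (a).

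For (b), let $n_+$ and $n_-$ be the numbers of positive and negative edges in $\bigcup_{v\in A}E(v)$. Let $n_\pm^\sigma$ count those in class $\sigma$, and put $N=\min\{n_+,n_-\}$. By the claim and (a),
$$
\operatorname{bal}(A)=\sum_{v\in A}\operatorname{bal}(v)+N,\qquad
\operatorname{low}(A)=\sum_{v\in A}\operatorname{bal}(v)+\sum_\sigma\min\{n_+^\sigma,n_-^\sigma\}.
$$
Let $g_\pm$ and $g_\pm^\sigma$ be the corresponding counts for the subset $\mathrm{In}(c,A)$. By (P2),
$$
\sum_\sigma\min\{n_+^\sigma,n_-^\sigma\}\ge\sum_\sigma\min\{g_+^\sigma,g_-^\sigma\}=\min\{g_+,g_-\}.
$$

We have $N\le s(c)$, and $c$ takes $\min\{|q(v)|,s(c)\}$ edges from each child $v$. So it takes at least $N$ edges of each sign from the children in $A$. Fix $N$ such edges of each sign, a choice that involves no randomness. Then $N-\min\{g_+,g_-\}$ is at most the number of these $2N$ edges that are not good. By Observation 3.2, this number has expectation at most $\eta N$. $\square$

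We will use (b) in the following form.

**Corollary 3.3.** *For every node $c$, every set $A$ of its children, and every convex, nonincreasing, nonnegative function $\psi$,*
$$
\mathbb E\,\psi(\operatorname{low}(A))\le\psi(\operatorname{bal}(A))+\eta\,\psi\Big(\sum_{v\in A}\operatorname{bal}(v)\Big).
$$

*Proof.* The value $\operatorname{low}(A)$ lies between $\sum_{v\in A}\operatorname{bal}(v)$ and $\operatorname{bal}(A)$. Bound $\psi$ on this interval by its chord and apply (b). $\square$

## 4. Metrics of Bounded Doubling Dimension

We now prove our main result.

**Theorem 4.1.** *For every fixed $\delta,z\ge1$ and $\varepsilon\in(0,1)$, local search with swaps of constant size computes a $(1+\varepsilon)$-approximation for fault-tolerant clustering in metrics of doubling dimension at most $\delta$, in deterministic polynomial time.*

The algorithm treats each cardinality between $\max_j r_j$ and $k$ separately. It starts with an arbitrary set $S$ of that size. It then replaces $S$ by a set $S'$ of the same size as long as one exists with
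$$
|S\setminus S'|\le p\qquad\text{and}\qquad \operatorname{cost}(S')<\Big(1-\frac{\varepsilon}{5|F|}\Big)\operatorname{cost}(S).
$$
It returns the best of the final sets. The constant $p$ comes from the following theorem, applied with $\varepsilon/5$. Randomness is used only in the analysis.

**Theorem 4.2.** *For all $\delta,z\ge1$ and $\varepsilon\in(0,1)$, there is a constant $p$ with the following property. Any two solutions $L$ and $O$ of equal size, in a metric of doubling dimension at most $\delta$, have a random swap partition with parts of size at most $p$ such that, for every client $j$,*
$$
\mathbb E\int_0^\infty\varphi\big(\operatorname{low}(B(j,t))\big)\,d\mu(t)\le(1+\varepsilon)\int_0^\infty\varphi\big(\operatorname{bal}(B(j,t))\big)\,d\mu(t).
$$

Two issues separate this statement from Theorem 3.1. A ball is only approximately a union of cells of a hierarchical partition, and it may meet cells whose lowest common ancestor is very high. The first issue costs a small change of the radius. To handle the second, we remove the facilities that are matched near the boundary of a cell from the tree, and swap them one pair at a time.

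We fix the constants for Theorem 4.2 in this order:

1. $\alpha\in(0,1/4]$ with $(1-\alpha)^{-z}\le1+\varepsilon/4$.
2. $\kappa\in(0,1/4]$ with $2^{5\delta+5}\kappa\le4^{-z}\varepsilon/16$. Put $\lambda=\alpha\kappa/2$.
3. $M\ge\lambda^{-2}$ with $\eta_2:=\ln(1/\lambda)/\ln M\le(\lambda/4)^z\varepsilon/16$.
4. $\eta=(\lambda/(6M))^z\varepsilon/4$, $\Delta=\lceil(32M)^\delta\rceil$, and $p=p(\Delta,\eta)$.

These choices imply
$$\eta_1:=\frac{\ln(1/\kappa)}{\ln M}+2^{5\delta+5}\kappa\le4^{-z}\varepsilon/8.$$

### 4.1. Pairs and cells

We match $L$ to $O$ by the greedy rule of [20]. First pair the two copies of each common facility. Then repeatedly pair the closest unmatched elements of $L$ and $O$. A *pair* $P$ has *ends* $\ell_P\in L$ and $o_P\in O$, and *length* $|P|=d(\ell_P,o_P)$.

For any pairs $P$ and $P'$, possibly equal, both $\ell_P$ and $o_{P'}$ were available when the first of the two pairs was formed. Hence
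$$
\min\{|P|,|P'|\}\le d(\ell_P,o_{P'}). \tag{4.1}
$$

**Observation 4.3.** *At least $\operatorname{bal}(B(j,t/3))$ pairs have both ends in $B(j,t)$.*

Otherwise, $B(j,t/3)$ contains ends $\ell_P$ and $o_{P'}$ whose partners lie outside $B(j,t)$. Both pairs are then longer than $2t/3$, contradicting (4.1).

Next, choose $\theta\in[0,1)$ uniformly at random and put $T_b=M^{b+\theta}$ for $b\in\mathbb Z$. The following is a variant of Talwar's decomposition [22].

**Lemma 4.4.** *For every $\theta$, there are random partitions $\mathcal C_b$ of $V$ into cells such that:*

*(i) the cells of $\mathcal C_b$ have diameter at most $T_b$;*

*(ii) every cell of $\mathcal C_{b+1}$ is a union of at most $\Delta$ cells of $\mathcal C_b$;*

*(iii) a fixed set of diameter at most $\rho\le T_b$ meets more than one cell of $\mathcal C_b$ with probability at most $2^{5\delta+3}\rho/T_b$.*

*Proof.* For each $b$, fix an ordered maximal set of *net points* with pairwise distances greater than $T_b/4$. Choose $\beta_b\in[T_b/4,T_b/2]$ uniformly, and assign each point to the first net point within distance $\beta_b$. Let $\mathcal C_b$ be the common refinement of the partitions obtained at all levels $b'\ge b$. This gives (i).

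By the doubling property, a ball of radius $RT_b$ with $R\ge1$ contains at most $(16R)^\delta$ net points of level $b$. Taking $R=2M$ gives (ii).

A set as in (iii) can be split by the assignment at level $b'\ge b$ only if the ball of radius $\beta_{b'}$ around some net point contains a proper, nonempty part of it. At most $2^{5\delta}$ net points are close enough for this, and for each the probability is at most $4\rho/T_{b'}$. Summing over $b'\ge b$ gives (iii). $\square$

We refer to $\theta$ and these partitions as the *hierarchy*.

**Definition 4.5.** A pair $P$ of positive length has *level* $b$ if $T_b<|P|\le T_{b+1}$. It is *regular* if $|P|\le\kappa T_{b+1}$ and $B(\ell_P,2\kappa T_{b+1})$ lies in one cell of $\mathcal C_{b+1}$. All other pairs, including those of length zero, are *irregular*.

By the choice of $\theta$ and Lemma 4.4(iii), a pair of positive length is irregular with probability at most $\eta_1$. Both ends of a regular pair of level less than $b$ lie in the same cell of $\mathcal C_b$.

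The cells are single points for all small $b$, and $\mathcal C_b=\{V\}$ for all large $b$. Between these extremes, the cells that contain ends of regular pairs form a tree. Below each bottom cell, attach the ends of regular pairs located there as the leaves of an arbitrary binary tree.

Apply Theorem 3.1 to the resulting tree, and add each irregular pair as a part of its own. This defines the swap partition $\Pi$. Its parts have size at most $p$.

### 4.2. Analysis of a single client

*Proof of Theorem 4.2.* Fix a client $j$, and write
$$
m(t)=\varphi\big(\operatorname{bal}(B(j,t))\big),\qquad W(t)=\varphi\big(\operatorname{low}(B(j,t))\big).
$$
Both functions are nonincreasing, and $m$ is not random.

For $t>0$, let $B^-=B(j,(1-\alpha)t)$. Call a pair *usable* if it is regular or has both ends in $B^-$. Let $u_L$ and $u_O$ be the numbers of $L$-ends and $O$-ends of usable pairs in $B^-$. Define
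$$Y(t)=\varphi(\min\{u_L,u_O\}).$$
This quantity depends only on the hierarchy. Our first claim bounds the loss caused by irregular pairs.

**Claim 1.** *We always have $Y(t)\le m(t/4)$. Moreover, $\mathbb E\,Y(t)\le m((1-\alpha)t)+2\eta_1\,m(t/4)$.*

Let $n_0$ be the number of pairs with both ends in $B^-$, and let $\rho=\varphi(n_0)$. By Observation 4.3 and $\alpha\le1/4$, we have $\rho\le m(t/4)$. Since $u_L,u_O\ge n_0$, the first statement follows.

Among the pairs that have only their $L$-end in $B^-$, mark $\rho$ pairs, or all of them if there are fewer. Do the same for $O$. The marked pairs have positive length and are chosen independently of the hierarchy. Let $I$ be the number of marked pairs that are irregular. Then
$$
\min\{u_L,u_O\}\ge\min\{n_0+\rho,\ \operatorname{bal}(B^-)\}-I .
$$
As $n_0+\rho\ge r$, this gives $Y(t)\le m((1-\alpha)t)+I$. Finally, $\mathbb E\,I\le2\rho\eta_1$, which proves Claim 1.

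Call $t$ *central* if $T_b/\alpha\le t\le\kappa T_{b+1}/2$ for some $b$.

**Claim 2.** *Fix a hierarchy for which $t$ is central. In expectation over the choices in Theorem 3.1,*
$$\mathbb E\,W(t)\le Y(t)+\eta\,m\big(t/(6M)\big).$$

Let $b$ witness that $t$ is central. Consider the cells of $\mathcal C_b$ that meet $B^-$. We identify each such cell $v$ with the set of ends of regular pairs in it, and let $A$ be the union of these sets. Since $T_b\le\alpha t$, we have $A\subseteq B(j,t)$.

Let $i$ be the number of irregular pairs with both ends in $B^-$. Then
$$
\operatorname{low}(B(j,t))\ge i+\operatorname{low}(A),\qquad i+\operatorname{bal}(A)\ge\min\{u_L,u_O\}. \tag{4.2}
$$
We distinguish two cases.

*Case 1: no regular pair of level $b$ has an end in $A$.* Pairs of level less than $b$ contribute zero to every $q(v)$. Pairs of level greater than $b$ are longer than $T_{b+1}\ge2t$. By (4.1), their ends in $A$ belong all to $L$ or all to $O$. Thus the numbers $q(v)$ are sign-consistent. By Theorem 3.1(a),
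$$
\operatorname{bal}(A)=\sum_v\operatorname{bal}(v)=\sum_v\operatorname{low}(v)\le\operatorname{low}(A).
$$
Now (4.2) gives $W(t)\le Y(t)$.

*Case 2: a regular pair $P$ of level $b$ has an end in $A$.* Every point of $B(j,t)$ is within distance $2t+|P|\le2\kappa T_{b+1}$ of $\ell_P$. As $P$ is regular, $B(j,t)$ lies in one cell of $\mathcal C_{b+1}$. So $A$ is a union of children of one node. Corollary 3.3 with $\psi(x)=\varphi(i+x)$, together with (4.2), gives
$$
\mathbb E\,W(t)\le Y(t)+\eta\,\varphi\Big(i+\sum_v\operatorname{bal}(v)\Big).
$$
A pair with both ends in $B(j,T_b/2)\subseteq B^-$ has length at most $T_b$. Either it is irregular and is counted by $i$, or it is regular of level less than $b$ and has both ends in one of the cells $v$. Observation 4.3 therefore yields
$$i+\sum_v\operatorname{bal}(v)\ge\operatorname{bal}(B(j,T_b/6)).$$
Since $T_b\ge t/M$, Claim 2 follows.

It remains to treat radii that are not central. Such a radius lies in $(\kappa T_b/2,\ T_b/\alpha)$ for some $b$. The endpoints of this interval have ratio $1/\lambda$, so a fixed $t$ is not central with probability at most $\eta_2$.

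In that event, $M\ge\lambda^{-2}$ implies $T_{b-1}/\alpha\le\lambda t\le\kappa T_b/2$, so $\lambda t$ is central. We then use $W(t)\le W(\lambda t)$, Claim 2 for $\lambda t$, and $Y(\lambda t)\le m(\lambda t/4)$. Averaging over the hierarchy, we obtain for every $t>0$
$$
\mathbb E\,W(t)\le m((1-\alpha)t)+2\eta_1\,m(t/4)+\eta_2\,m(\lambda t/4)+\eta\,m\big(\lambda t/(6M)\big).
$$
Integrating against $\mu$ bounds $\mathbb E\int W\,d\mu$ by
$$
\Big((1-\alpha)^{-z}+2\cdot4^z\eta_1+(4/\lambda)^z\eta_2+(6M/\lambda)^z\eta\Big)\int m\,d\mu\ \le\ (1+\varepsilon)\int m\,d\mu .\qquad\square
$$

### 4.3. Analysis of the local search

*Proof of Theorem 4.1.* Let $O$ be an optimal solution, and let $L$ be the final set of the search for cardinality $|O|$. Put $\varepsilon'=\varepsilon/5$, and let $\Pi$ be given by Theorem 4.2 for $\varepsilon'$.

Every $L_\sigma$ is a candidate move of the algorithm, and there are at most $|F|$ parts. Hence
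$$
\sum_{\sigma\in\Pi}\big(\operatorname{cost}(L_\sigma)-\operatorname{cost}(L)\big)\ge-\varepsilon'\operatorname{cost}(L).
$$

The opening costs contribute exactly $\sum_{i\in O}f_i-\sum_{i\in L}f_i$ to the left-hand side. For the connection costs, we integrate Lemma 2.2 using (2.1), take expectations, and apply Theorem 4.2. Since $\varphi(\operatorname{bal}(B))\le\varphi(|L\cap B|)+\varphi(|O\cap B|)$, we get
$$
\mathbb E\sum_{\sigma\in\Pi}\big(\operatorname{cost}(L_\sigma)-\operatorname{cost}(L)\big)\le\operatorname{cost}(O)-\operatorname{cost}(L)+\varepsilon'\big(\operatorname{cost}(O)+\operatorname{cost}(L)\big).
$$
Combining the two inequalities,
$$
\operatorname{cost}(L)\le\frac{1+\varepsilon'}{1-2\varepsilon'}\operatorname{cost}(O)\le(1+\varepsilon)\operatorname{cost}(O).
$$

Each iteration examines $|F|^{O(p)}$ swaps. For rational input, the logarithm of the ratio of any two positive costs is polynomial in the input size. The number of iterations is therefore polynomial. $\square$

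For Euclidean inputs, costs may be irrational. It suffices to evaluate them with relative error a small multiple of $\varepsilon/|F|$, which affects only the constants above.

## 5. The Fault-Tolerant $k$-Median Problem in Tree Metrics

Trees may have unbounded doubling dimension, so Theorem 4.1 does not apply to them. We show that the problem is hard already on a *spider*, that is, on a union of paths (*legs*) with a common endpoint (the *centre*).

**Theorem 5.1.** *Fault-tolerant $k$-median is strongly NP-hard on metrics induced by spiders.*

*Proof.* We reduce from Vertex Cover. Let the graph have vertex set $U$ and edges $e_1,\dots,e_m$. Create a leg for each $u\in U$, and let $J(u)=\{i:u\in e_i\}\cup\{m+1\}$.

For each $i\in J(u)$, the leg of $u$ carries a *site* $(u,i)$. It consists of a *near* facility at distance $10i$ from the centre and a *far* facility at distance $10i+1$. Let $k$ be the number of sites.

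At the midpoint of every site, place a client with requirement one. Its distance is $1/2$ if the site has an open facility, and at least $9$ otherwise. A sufficiently large, polynomially bounded weight on these clients forces every optimal solution to open exactly one facility per site. Let $x_{u,i}=1$ if the near facility is open, and $x_{u,i}=0$ otherwise.

Put $K=|U|+1$ and add three kinds of clients. We state their distance costs up to additive constants.

1. For consecutive $i<i'$ in $J(u)$, place a client halfway between the far facility of $(u,i)$ and the near facility of $(u,i')$. It has requirement one and weight $K$. Its cost is $x_{u,i}(1-x_{u,i'})$.
2. For each edge $e_i=\{u,v\}$, place a client at the centre, with requirement $2i-1$ and weight $K$. It uses both sites of every earlier edge and the closer open facility for $e_i$. Its cost is
$$1-\max\{x_{u,i},x_{v,i}\}-\sum_{i'<i}\ \sum_{u'\in e_{i'}}x_{u',i'}.$$
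3. At the far facility of each site $(u,i)$, place a client with requirement one. Its weight is $K(m-i)$ if $i\le m$, and $1$ if $i=m+1$. Its cost is $x_{u,i}$.

The clients of the third kind with $i\le m$ cancel the double sums of the second kind. Up to a constant that is computable from the graph, the total cost is
$$
K\sum_{u}\ \sum_{i<i'\text{ consecutive in }J(u)}x_{u,i}(1-x_{u,i'})\;+\;K\sum_{e_i=\{u,v\}}\big(1-\max\{x_{u,i},x_{v,i}\}\big)\;+\;\sum_{u\in U}x_{u,m+1}.
$$

Given a vertex cover, set $x_{u,i}=1$ exactly when $u$ is in the cover. The expression then equals the size of the cover.

Conversely, if the expression is at most $|U|$, its first two terms vanish. Then every edge $e_i$ has an endpoint $u$ with $x_{u,i}=1$, and this forces $x_{u,m+1}=1$. So $\{u:x_{u,m+1}=1\}$ is a vertex cover whose size equals the expression.

All numbers in the instance are polynomially bounded, and the weights can be replaced by copies of clients. $\square$

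## 6. Conclusions

We have shown that fault-tolerant $k$-median, $k$-means and facility location admit approximation schemes in doubling metrics, for arbitrary requirements and without opening additional facilities.

The swap size given by our proof is very large. For fixed $z$, it is fourfold exponential in a polynomial of $2^\delta/\varepsilon$. It would be interesting to know whether swaps of size $\varepsilon^{-O(\delta)}$ suffice, as they do for $k$-median with unit requirements [10].

Our argument uses the bounded degree of the hierarchy in an essential way, and it leaves open whether there is a PTAS on trees or planar graphs. It also relies on the convexity of $\varphi$, so it does not cover the objective of [17].
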